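\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Moment criteria for quasi-continuity under a sublinear expectation: application to the function spaces of $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} Denis, Hu and Peng proved that $L^p_G$ consists of the Borel functions that have a quasi-continuous version and a uniformly integrable $p$-th power. We show that these conditions can be replaced by the continuity of three real functions of the underlying probability measure, even for a random variable that is only defined under each measure separately. If zero volatility is allowed, quasi-continuity already follows from the continuity of the first three moments, and two moments are not enough. If it is not allowed and $G$ is nonlinear, even a constant law is not enough. We also compute the exact distance to $L^1_G$, and we show that the word ``version'' cannot be removed from the original theorem.

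\section{Introduction}

Suppose that the volatility of a price is only known to lie in a compact set $\Theta$ of matrices. The worst-case value of a path-dependent loss is then its $G$-expectation, introduced by Peng \cite{Peng}. The associated stochastic calculus takes place in the spaces $L^p_G$, the completions of the bounded Lipschitz cylinder functions. Denis, Hu and Peng \cite{DHP} identified these spaces (see also \cite{HP}). They represented the $G$-expectation as $\hE=\sup_{P\in\PP}E_P$ for a weakly compact family $\PP$, and proved that
\begin{equation}\label{dhp}
L^p_G=\Big\{X\text{ Borel}:\ X\text{ has a quasi-continuous version},\ \lim_{n\to\infty}\hE[|X|^p\one_{\{|X|>n\}}]=0\Big\}.
\end{equation}

To apply \eqref{dhp} one needs a single function that represents $X$ under many mutually singular measures, and then Lusin sets that work for all of them at once. Quasi-continuity has been proved for certain hitting times \cite{Song11} and for indicators of regular sets \cite{HWZ}, and disproved for indicators in the degenerate case \cite{LL}. Other works extend the expectation to all Borel functions \cite{NvH,BKN}, which leaves the question of membership in $L^p_G$ untouched. A simple necessary condition is known: if $X\in L^1_G$, then $P\mapsto E_P[X]$ is continuous \cite[Lemma 29]{DHP}. It is used to rule out membership, for instance in \cite{Song26}.

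Three questions arise. Is there a sufficient condition of the same kind? Can membership be decided from the laws of $X$ alone? And is every element of $L^1_G$ itself quasi-continuous, so that \eqref{dhp} holds without passing to a version? The last question is recorded as open in a commented-out remark in the arXiv source of \cite{DHP}.

We answer the first question for every nonlinear $G$ and every $p\ge1$. Let $V$ be the quadratic variation up to time $T$ of $G$-Brownian motion, in a direction where its variance is uncertain. Then an $\F_T$-measurable $X$ belongs to $L^p_G(\Omega_T)$ if and only if the three functions
\[
P\mapsto E_P[X],\qquad P\mapsto E_P[XV],\qquad P\mapsto E_P[(1+X^2)^{p/2}]
\]
are continuous (Theorem \ref{main}). None of them can be omitted. Here $X$ need only be given under each $P$ separately, as a stochastic integral usually is, and the existence of a common representative is part of the conclusion. If one may look beyond time $T$, a single function decides membership in $L^1_G(\Omega_T)$, and half its oscillation equals the distance to that space (Theorem \ref{dist}).

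For nonlinear $G$, the answer to the second question is positive exactly when $0\in\Theta$ (Theorem \ref{law}). In that case the continuity of $E_P[X]$, $E_P[X^2]$ and $E_P[X^3]$ implies that $X$ has a quasi-continuous version. In particular, $L^4_G$ consists of the variables whose first four moments are continuous in $P$. For $0\notin\Theta$ and some degenerate $\Theta$ in dimension $d\ge2$, our counterexample is defined measure by measure, and we do not know whether it can be chosen Borel (Remark \ref{gap}).

The answer to the third question is negative for every nonlinear $G$. There is a polar Borel set all of whose open neighbourhoods have capacity one (Theorem \ref{version}).

Section 2 treats a general convex compact family. Its first two subsections use soft arguments, in the spirit of Fuglede's theory of capacities \cite{Fug}. Its last subsection proves the three-moment theorem for any family of path measures that is stable under stopping. Section 3 is devoted to $G$-Brownian motion.

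\section{Quasi-continuity associated to a convex compact family}

Let $\Omega$ be a Polish space, $L^0(\Omega)$ the real Borel functions and $C_b(\Omega)$ the bounded continuous functions. Throughout, $\PP$ is a nonempty, convex, weakly compact set of probability measures on $\Omega$. We put $c(A)=\sup_{P\in\PP}P(A)$ and $\hE=\sup_{P\in\PP}E_P$. A Borel set of capacity zero is \emph{polar}. A function is \emph{quasi-continuous} (q.c.) if for each $\vep>0$ its restriction to some closed set $F$ with $c(F^c)<\vep$ is continuous. For $p\ge1$, $\mathbb L^p_c$ is the completion of $C_b(\Omega)$ under $\hE[|\cdot|^p]^{1/p}$.

The phrase ``$E_P[Z]$ is continuous'' means that $Z$ is integrable under every $P\in\PP$ and that $P\mapsto E_P[Z]$ is weakly continuous on $\PP$. We use the following known facts.

\begin{theorem}[{\cite[Lemma 8, Theorem 25, Lemma 29]{DHP}}]\label{known}\
\begin{enumerate}
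\item If $F_n\downarrow F$ are closed sets, then $c(F_n)\downarrow c(F)$.
\item A function $X\in L^0(\Omega)$ belongs to $\mathbb L^p_c$ if and only if it has a q.c.\ version and $\hE[|X|^p\one_{\{|X|>n\}}]\to0$.
\item If $X\in\mathbb L^1_c$, then $E_P[X]$ is continuous.
\end{enumerate}
\end{theorem}

\subsection{Coherent families}

\begin{definition}
A \emph{coherent family} is a family $X=(X^P)_{P\in\PP}$ in $L^0(\Omega)$ such that $X^Q=X^P$ $Q$-a.s.\ whenever $Q\ll P$. A \emph{version} of $X$ is a function $Y\in L^0(\Omega)$ with $Y=X^P$ $P$-a.s.\ for every $P$. We say that $X$ belongs to a space of functions if it has a version in that space.
\end{definition}

Families of this kind are familiar from the problem of aggregation \cite{STZ,LMS}. Every Borel function defines one. Under $P$ we write $X$ for $X^P$.

For any sequence $(P_n)$ in $\PP$, the measure $Q=\sum_{n\ge1}2^{-n}P_n$ lies in $\PP$. This has two consequences, which we use freely.
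\begin{itemize}
\item The single function $X^Q$ represents $X$ under all the $P_n$. So $X$ may be treated as a Borel function in any computation involving countably many measures. In particular, $E_P[X]$ is affine in $P$ when it exists.
\item If $E_P|X|^p<\infty$ for every $P$, then $\sup_PE_P|X|^p<\infty$. Otherwise choose $P_n$ with $E_{P_n}|X|^p\ge2^n$, and then $E_Q|X|^p=\infty$.
\end{itemize}

For a bounded function $\Phi$ on $\PP$, let $\osc\Phi$ be the supremum of $\limsup_n(\Phi(P_n)-\Phi(Q_n))$ over all pairs of sequences with a common limit. It vanishes if and only if $\Phi$ is continuous. The next lemma is standard (compare \cite{CMR}).

\begin{lemma}\label{affine}
Let $\Phi$ be bounded and affine on $\PP$, and let $\delta>\frac12\osc\Phi$. Then there is $\phi\in C_b(\Omega)$ with $|\Phi(P)-E_P[\phi]|<\delta$ for all $P\in\PP$.
\end{lemma}

\begin{proof}
The closure $\Gamma$ of the graph of $\Phi$ is compact and convex, and its translates $\Gamma\pm(0,\delta)$ are disjoint. By the Hahn--Banach theorem there are $\psi\in C_b(\Omega)$ and $\lambda,r\in\R$ such that
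\[
E_P[\psi]+\lambda(y-\delta)<r<E_P[\psi]+\lambda(y+\delta),\qquad (P,y)\in\Gamma .
\]
Then $\lambda>0$, and $\phi=(r-\psi)/\lambda$ works.
\end{proof}

\subsection{Criteria for membership in $\mathbb L^p_c$}

\begin{proposition}\label{joint}
For a coherent family $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a q.c.\ version.
\item[(b)] For each $P\in\PP$ and $\vep>0$ there is $\phi\in C_b(\Omega)$ such that $Q(|X-\phi|>\vep)\le\vep$ for all $Q$ in a neighbourhood of $P$.
\item[(c)] The law of $(\omega,X(\omega))$ under $P$ is weakly continuous in $P$.
\item[(d)] $\arctan X$ has a q.c.\ version.
\end{enumerate}
Suppose they hold, and let $f$ be continuous with $|x|^p\le f(x)\le C(1+|x|^p)$. Then $X\in\mathbb L^p_c$ if and only if $E_P[f(X)]$ is continuous.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Since $\PP$ is tight, the version is continuous on a compact set whose complement has capacity less than $\vep$. Apply Tietze's theorem.

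(b)$\Rightarrow$(c). Let $\Psi$ be $1$-Lipschitz on $\Omega\times\R$ with $|\Psi|\le1$. Near $P$, the function $Q\mapsto E_Q[\Psi(\cdot,X)]$ is within $3\vep$ of the continuous function $Q\mapsto E_Q[\Psi(\cdot,\phi)]$.

(c)$\Rightarrow$(d). Put $Z=\arctan X$. The quantity $E_P|Z-\phi|$ is continuous and affine in $P$, and convex in $\phi\in C_b(\Omega)$. By the minimax theorem \cite{Fan},
\[
\inf_\phi\max_PE_P|Z-\phi|=\max_P\inf_\phi E_P|Z-\phi|=0 .
\]
A minimizing sequence is Cauchy in $\mathbb L^1_c$. Its limit is a version of $Z$, and can be taken q.c.\ by Theorem \ref{known}(2).

(d)$\Rightarrow$(a). Let $Y$ be a q.c.\ version of $\arctan X$, continuous on a closed set $F$ with $c(F^c)<\vep$. The closed sets $F\cap\{|Y|\ge\frac\pi2-\frac1n\}$ decrease to a polar set, so their capacities tend to zero. For large $n$, the closed set $F\cap\{|Y|\le\frac\pi2-\frac1n\}$ therefore has a complement of capacity less than $2\vep$, and $\tan Y$ is continuous on it. Thus $\tan Y$, set equal to $0$ where $|Y|\ge\frac\pi2$, is a q.c.\ version of $X$.

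For the last assertion, suppose that $E_P[f(X)]$ is continuous. Then so is
\[
E_P[(f(X)-n)^+]=E_P[f(X)]-E_P[f(X)\wedge n].
\]
By Dini's theorem these functions tend to zero uniformly. Since $|X|^p\one_{\{|X|^p>2n\}}\le2(f(X)-n)^+$, we get $X\in\mathbb L^p_c$. Conversely, if $X\in\mathbb L^p_c$, then $f(X)\in\mathbb L^1_c$ by Theorem \ref{known}(2), and Theorem \ref{known}(3) applies.
\end{proof}

From now on $f_p(x)=(1+x^2)^{p/2}$. The next result adapts the Radon--Riesz argument, which combines weak convergence with strict convexity.

\begin{proposition}\label{RR}
Let $\mathcal H\subset C_b(\Omega)$ be stable under composition with continuous real functions. Let $X$ be a coherent family that lies in the $L^p(P)$-closure of $\mathcal H$ for each $P$. If $E_P[f_p(X)]$ is continuous, and $E_P[hX]$ is continuous for every $h\in\mathcal H$, then $X\in\mathbb L^p_c$.
\end{proposition}

\begin{proof}
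It suffices to verify (b) of Proposition \ref{joint}. Put
\[
D(x,y)=f_p(x)-f_p(y)-f_p'(y)(x-y)\ge0 .
\]
By hypothesis, $E_Q[D(X,\phi)]$ is continuous for every $\phi\in\mathcal H$.

Fix $P$ and $\vep$, and choose $K$ with $Q(|X|>K)\le\vep/2$ for all $Q\in\PP$. Since $f_p''>0$, the function $D(x,\cdot)$ is strictly monotone on each side of $x$. Hence
\[
m=\inf\{D(x,y):|x|\le K,\ |x-y|\ge\vep\}>0 .
\]
If $\phi_n\to X$ in $L^p(P)$, then $E_P[D(X,\phi_n)]\to0$ by H\"older's inequality. So there is $\phi\in\mathcal H$ with $E_Q[D(X,\phi)]<m\vep/2$ for $Q=P$, and hence for all $Q$ near $P$. For these $Q$, Markov's inequality gives $Q(|X-\phi|>\vep)\le\vep$.
\end{proof}

\subsection{Families stable under stopping}

Now let $\Omega$ be the space of continuous paths $\omega:\R^+\to\R^d$ with $\omega_0=0$, under locally uniform convergence. Let $B$ be the canonical process. We compress time by putting
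\[
S_u=B_{\cdot\wedge\frac{u}{1-u}}\quad(0\le u<1),\qquad S_u=B\quad(1\le u\le\infty).
\]
The map $(u,\omega)\mapsto S_u(\omega)\in\Omega$ is continuous.

Given $P\in\PP$, we adjoin an independent standard exponential variable $\eta$, and keep the symbol $P$ for the product measure. Stopping times refer to the usual augmentation $(\mathcal G_u)$ of the filtration $\sigma(\eta,S_u)$, and may be infinite. The law of $S_\tau$ is denoted by $P_\tau$. We call $\PP$ \emph{stable under stopping} if $P_\tau\in\PP$ for all $P$ and $\tau$.

\begin{theorem}\label{three}
Let $\PP$ be stable under stopping, and let $X$ be a coherent family. If $E_P[X]$, $E_P[X^2]$ and $E_P[X^3]$ are continuous, then $X$ has a q.c.\ version.
\end{theorem}

The hypotheses of this theorem are in force for the rest of the section. We put $C=\sup_P(E_P|X|^3)^{1/3}<\infty$ and, under $P$,
\[
X(\tau)=X^{P_\tau}(S_\tau).
\]
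This variable has the law of $X$ under $P_\tau$. By coherence, $X(\sigma)=X(\tau)$ a.s.\ on $\{\sigma=\tau\}$. Also, $X(0)$ is a constant that does not depend on $P$.

\begin{lemma}\label{incr}
As $\delta\to0$, $E_P[(X(\tau)-X(\sigma))^2]\to0$ uniformly over $P\in\PP$ and stopping times $\sigma\le\tau\le\sigma+\delta$.
\end{lemma}

\begin{proof}
By tightness of $\PP$ and continuity of $S$, the Prokhorov distance between $P_\sigma$ and $P_\tau$ tends to zero uniformly. The moments are uniformly continuous on the compact set $\PP$. Hence
\[
|E_P[X(\tau)^k-X(\sigma)^k]|\le\vep(\delta),\qquad k=1,2,
\]
where $\vep(\delta)\to0$. Let $Z=E_P[X(\tau)-X(\sigma)\mid\mathcal G_\sigma]$. Apply the case $k=1$ with $\tau\one_A+\sigma\one_{A^c}$ in place of $\tau$, for $A=\{Z>0\}$ and $A=\{Z<0\}$. This gives $\|Z\|_1\le2\vep(\delta)$. As $\|Z\|_3\le2C$, interpolation gives $\|Z\|_{3/2}\le2\sqrt{C\vep(\delta)}$. Therefore
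\[
E_P[(X(\tau)-X(\sigma))^2]=E_P[X(\tau)^2-X(\sigma)^2]-2E_P[X(\sigma)Z]\le\vep(\delta)+4C\sqrt{C\vep(\delta)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cont}
For each $P\in\PP$ there is a continuous process $(X_u)$, adapted to the augmented filtration of $S$, such that $X_\tau=X(\tau)$ a.s.\ for every stopping time $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{affine}, for each $\vep>0$ there is $\phi\in C_b(\Omega)$ with $|E_Q[X-\phi]|\le\vep$ for all $Q\in\PP$. Consider the c\`adl\`ag process
\[
Y_u=\phi(S_u)+E_P[X(1)-\phi(B)\mid\mathcal G_u].
\]
It equals $X(1)$ for $u\ge1$. For every stopping time $\tau\le1$,
\[
|E_P[X(\tau)-Y_\tau]|=|E_{P_\tau}[X-\phi]-E_P[X-\phi]|\le2\vep .
\]
Take for $\tau$ the first point of a finite set of rationals in $[0,1]$ at which $X(u)-Y_u>\lambda$, or $1$ if there is none. Do the same with the opposite sign. We obtain
\[
P\Big(\sup_{u\in\mathbb Q^+}|X(u)-Y_u|>\lambda\Big)\le4\vep/\lambda .
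\]
Along $\vep=4^{-n}$ the processes $Y$ therefore converge uniformly, a.s., to a c\`adl\`ag process $(X_u)$ with $X_u=X(u)$ for rational $u$. It does not depend on $\eta$.

By Lemma \ref{incr}, $X(\tau_n)\to X(\tau)$ in probability whenever $\tau_n\to\tau$ monotonically. Approximation from above by discrete stopping times gives $X_\tau=X(\tau)$ for every $\tau$. Approximation by an announcing sequence gives $X_{\tau-}=X_\tau$ for every predictable $\tau>0$.

It remains to exclude the other jumps. Let $\rho$ be the first time of a jump of size greater than $\lambda>0$. Let $\Lambda$ be the compensator of $\one_{[\rho,\infty)}$ in the augmented filtration of $S$. The time $\rho'=\inf\{u:\Lambda_u\ge\eta\}$ is predictable for $(\mathcal G_u)$. Given $B$, its law on $(0,\infty)$ is $d(1-e^{-\Lambda})$, which is equivalent to $d\Lambda$.

Choose a Borel function $X'$ that represents $X$ under both $P_\rho$ and $P_{\rho'}$. The set
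\[
\Gamma=\{(u,\omega):X'(S_u)\ne X_{u-}\}
\]
is predictable. Since $X'(S_{\rho'})=X_{\rho'}=X_{\rho'-}$ a.s., we have $E_P\int\one_\Gamma\,d\Lambda=0$. By the definition of the compensator, the graph of $\rho$ a.s.\ avoids $\Gamma$. Thus $X_\rho=X'(S_\rho)=X_{\rho-}$ on $\{\rho<\infty\}$, which forces $\rho=\infty$ a.s.
\end{proof}

The third moment enters through the following lemma.

\begin{lemma}\label{rigid}
Let $Y$ and $\tilde Y$ be continuous adapted processes on $[0,1]$ with $Y_0=\tilde Y_0$. If $M^{(k)}=\tilde Y^k-Y^k$ is a local martingale for $k=1,2,3$, then $\tilde Y=Y$.
\end{lemma}

\begin{proof}
Write $M=M^{(1)}$. On $\{M>0\}$ we have
\[
M^{(3)}=\Phi(M,M^{(2)}),\qquad \Phi(x,y)=\frac{3y^2}{4x}+\frac{x^3}{4},
\]
and $y^2/x$ is convex on $\{x>0\}$. Fix $\lambda>0$. Let $\sigma$ be the first time at which $M=2\lambda$, and let $\tau$ be the first later time at which $M\notin(\lambda,3\lambda)$, both capped at $1$. By It\^o's formula, the finite variation part of $M^{(3)}$ increases on $[\sigma,\tau]$ by at least
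\[
\tfrac34\lambda\,(\langle M\rangle_\tau-\langle M\rangle_\sigma).
\]
This part vanishes, so $M$ is constant on $[\sigma,\tau]$. Hence $\tau=1$ and $M\le2\lambda$ throughout. Let $\lambda\to0$, and then exchange $Y$ and $\tilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $P_n\to P$ in $\PP$. By Proposition \ref{joint}, it suffices to show that the law of $(B,X)$ under $P_n$ converges to its law under $P$. We may pass to subsequences.

\emph{Step 1: the case where $\sup_u|X_u|\le K$ $P_n$-a.s.\ for all $n$.} Lemma \ref{incr} is Aldous's condition for tightness in the Skorokhod space \cite{Ald}. The processes are continuous by Lemma \ref{cont}, so their laws are tight in $C[0,1]$. We may thus assume that the laws of $(B,(X_u))$ under $P_n$ converge to a law $\pi$ on $\Omega\times C[0,1]$, with coordinates $(B,\tilde X)$. The first marginal of $\pi$ is $P$. Under $\pi$, let $(X_u)$ be the process given by Lemma \ref{cont} for $P$, which is a function of $B$. Then $X_0=\tilde X_0$.

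Fix $u<u'\le1$ and a continuous $[0,1]$-valued function $h$ of $(S_u,\tilde X_{\cdot\wedge u})$. Under $P_n$, evaluate $h$ at $(S_u,X_{\cdot\wedge u})$, and let $\tau=u'$ if $e^{-\eta}<h$ and $\tau=u$ otherwise. The laws $R_n=(P_n)_\tau\in\PP$ converge to the law $R\in\PP$ given by
\[
E_R[\psi]=E_\pi[h\,\psi(S_{u'})+(1-h)\,\psi(S_u)].
\]
For $k=1,2,3$,
\[
E_{R_n}[X^k]=E_{P_n}[hX_{u'}^k+(1-h)X_u^k]\longrightarrow E_\pi[h\tilde X_{u'}^k+(1-h)\tilde X_u^k].
\]
By hypothesis this limit equals $E_R[X^k]$. Representing $X$ by one Borel function under $R$, $P_u$ and $P_{u'}$, we also find
\[
E_R[X^k]=E_\pi[hX_{u'}^k+(1-h)X_u^k].
\]
So $M^{(k)}=\tilde X^k-X^k$ satisfies $E_\pi[hM^{(k)}_{u'}+(1-h)M^{(k)}_u]=0$. Subtracting the case $h=0$ shows that $M^{(k)}$ is a martingale in the filtration generated by $(S,\tilde X)$. Lemma \ref{rigid} gives $\tilde X_1=X_1=X^P(B)$, which is the required convergence.

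\emph{Step 2: the general case.} Fix $K>|X(0)|$. Under $P_n$, let $\tau=\inf\{u:|X_u|\ge K\}$, and put $Q_n=(P_n)_\tau$. Since $(Q_n)_u=(P_n)_{\tau\wedge u}$, we have $\sup_u|X_u|\le K$ $Q_n$-a.s. Moreover,
\[
\sup_A|Q_n(A)-P_n(A)|\le P_n(\tau<\infty)\le C^3/K^3 .
\]
Along a subsequence $Q_n\to Q\in\PP$, and then $\sup_A|Q(A)-P(A)|\le C^3/K^3$. Represent $X$ by one Borel function under all these measures, and apply Step 1 to $(Q_n)$. For continuous $\Psi$ with $|\Psi|\le1$ we obtain
\[
\limsup_n|E_{P_n}[\Psi(B,X)]-E_P[\Psi(B,X)]|\le4C^3/K^3 .
\]
Every subsequence has a further subsequence with this property, and $K$ is arbitrary. This completes the proof.
\end{proof}

\section{Function spaces of $G$-Brownian motion}

We keep the path space $\Omega$, and let $(\F_t)$ be the raw filtration of $B$. For $T\in(0,\infty]$, the spaces $L^0(\Omega_T)$, $C_b(\Omega_T)$ and $L_{ip}(\Omega_T)$ consist of the $\F_T$-measurable functions that are, respectively, Borel, bounded continuous, and bounded Lipschitz in finitely many coordinates. We write $\Omega_\infty=\Omega$.

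Let $\Theta\subset\R^{d\times d}$ be nonempty and compact, and put
\[
\Sigma=\operatorname{conv}\{\gamma\gamma^{\top}:\gamma\in\Theta\},\qquad G(A)=\tfrac12\max_{a\in\Sigma}\operatorname{tr}[aA].
\]
As in \cite[Section 3.2]{DHP}, $\PP$ is the weak closure of the laws of the processes $\int\theta\,dW$, where $W$ is a Brownian motion and $\theta$ is $\Theta$-valued and adapted to $W$. The space $L^p_G(\Omega_T)$ is the closure of $L_{ip}(\Omega_T)$ under $\hE[|\cdot|^p]^{1/p}$. It is proved there that $\PP$ is compact, that $\hE$ is the $G$-expectation on $L_{ip}(\Omega)$, and that $C_b(\Omega_T)\subset L^1_G(\Omega_T)$. By truncation, $L^p_G(\Omega)=\mathbb L^p_c$ for all $p\ge1$.

If $G$ is linear, then $\PP$ is a single measure and $L^p_G$ is an ordinary $L^p$ space. \emph{From now on $G$ is nonlinear}, that is, $\Sigma$ has more than one point. No ellipticity is assumed.

\subsection{The representing family}

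\begin{lemma}\label{mart}
$\PP$ is the set $\mathscr M$ of all laws under which $B$ is a martingale with $\langle B\rangle_t-\langle B\rangle_s\in(t-s)\Sigma$ for all $s<t$. In particular $\PP$ is convex, and it is stable under stopping if $0\in\Theta$.
\end{lemma}

\begin{proof}
Write $\Delta=B_t-B_s$. Among laws with finite second moments, $\mathscr M$ is defined by the inequalities
\[
E_P\big[h\,\big(q\cdot\Delta+\tfrac12\Delta^{\top}A\Delta-(t-s)G(A)\big)\big]\le0
\]
for $s<t$, $0\le h\in C_b(\Omega_s)$, $q\in\R^d$ and symmetric $A$. Fourth moments are bounded on $\mathscr M$, so $\mathscr M$ is closed. Hence $\PP\subset\mathscr M$.

Given two controls and $\lambda\in(0,1)$, use a fixed $\gamma\in\Theta$ on $[0,\vep]$. Afterwards run the first or the second control on $W_{\vep+\cdot}-W_\vep$, according to whether an event of probability $\lambda$ determined by $W|_{[0,\vep]}$ occurs. As $\vep\to0$, the law converges to the corresponding mixture. So $\PP$ is convex.

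By Dolinsky, Nutz and Soner \cite[Proposition 3.5 and Remark 3.6]{DNS}, the $G$-expectation equals $\sup_{P\in\mathscr M}E_P$ on $L_{ip}(\Omega)$. Thus each $P\in\mathscr M$ satisfies $E_P\le\hE$ on $L_{ip}(\Omega)$. By uniform approximation on compact sets, the same holds on $C_b(\Omega)$. The Hahn--Banach theorem gives $P\in\PP$.
\end{proof}

Choose $\ell\in\R^d$ and $a_0,a_1\in\Sigma$ with
\[
\underline v:=\ell^{\top}a_0\ell=\min_{a\in\Sigma}\ell^{\top}a\ell\ <\ \max_{a\in\Sigma}\ell^{\top}a\ell=\ell^{\top}a_1\ell=:\bar v ,
\]
and put $b=\ell\cdot B$. For $v\in[\underline v,\bar v]$, let $Q_v\in\PP$ be the law of Brownian motion whose covariance $a$ lies on the segment $[a_0,a_1]$ and satisfies $\ell^{\top}a\ell=v$.

For $t<\infty$ and $i=0,1$, let $P^{t,i}$ be the law that follows $P$ up to time $t$ and continues as an independent Brownian motion with covariance $a_i$. Lemma \ref{mart} shows that
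\begin{equation}\label{paste}
h\,P^{t,i}+(1-h)\,P'\in\PP
\end{equation}
whenever $P,P'\in\PP$ agree on $\F_t$ and $h\in L^0(\Omega_t)$ takes values in $[0,1]$. Here $h$ and $1-h$ act as densities.

For $\psi\in C_b(\Omega)$, let $\psi^{t,i}\in C_b(\Omega_t)$ be the average of $\psi$ over the Brownian continuation. Then $E_{P^{t,i}}[\psi]=E_P[\psi^{t,i}]$, so $P\mapsto P^{t,i}$ is continuous.

We call a coherent family \emph{$\F_T$-measurable} if every $X^P$ lies in $L^0(\Omega_T)$. For such a family and $T<\infty$, Jensen's inequality gives
\[
E_P|X-\psi^{T,0}|^p\le E_{P^{T,0}}|X-\psi|^p .
\]
So $X\in L^p_G(\Omega)$ implies $X\in L^p_G(\Omega_T)$.

\subsection{Characterizations of $L^p_G$}

Fix $T\in(0,\infty]$. Let $w(r)=1$ if $T<\infty$, and $w(r)=e^{-r}$ if $T=\infty$. Put
\[
V_t=\int_0^tw(r)\,d\langle b\rangle_r,\qquad V=V_T .
\]
Approximation by weighted sums of squared increments shows that $V_t\in L^1_G(\Omega_t)$ for $t\le T$. We fix bounded versions of these variables.

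\begin{theorem}\label{main}
Let $p\ge1$, and let $X$ be an $\F_T$-measurable coherent family, for example an element of $L^0(\Omega_T)$. Then $X\in L^p_G(\Omega_T)$ if and only if
\[
E_P[X],\qquad E_P[XV],\qquad E_P[(1+X^2)^{p/2}]
\]
are continuous.
\end{theorem}

\begin{proof}
If $X\in L^p_G(\Omega_T)$, then $X$, $XV$ and $f_p(X)$ lie in $L^1_G(\Omega)$, and Theorem \ref{known}(3) applies.

For the converse, write $\Phi\sim\Psi$ when two functions of $P$ differ by a continuous function. Fix $t<T$ and $i\in\{0,1\}$. Let $h\in L^1_G(\Omega_t)$ take values in $[0,1]$. By \eqref{paste}, the measure $R=hP^{t,i}+(1-h)P$ lies in $\PP$. It depends continuously on $P$, because $h\psi\in L^1_G(\Omega)$ for $\psi\in C_b(\Omega)$. For $Z=X$ and $Z=XV$,
\[
E_R[Z]-E_P[Z]=E_{P^{t,i}}[hZ]-E_P[hZ],
\]
and the left side is continuous in $P$. Thus
\begin{equation}\label{sim}
E_{P^{t,i}}[hZ]\sim E_P[hZ],\qquad Z\in\{X,XV\}.
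\end{equation}
By linearity, \eqref{sim} holds for every bounded $h\in L^1_G(\Omega_t)$.

Under $P^{t,i}$ we have $V=V_t+k_i$, where $k_i=\ell^{\top}a_i\ell\int_t^Tw(r)\,dr$ is a constant and $k_0\ne k_1$. Let $h\in C_b(\Omega_t)$. Apply \eqref{sim} first to the pair $(h,XV)$ and then to the pair $(h(V_t+k_i),X)$:
\[
E_P[hXV]\sim E_{P^{t,i}}[hXV]=E_{P^{t,i}}[h(V_t+k_i)X]\sim E_P[h(V_t+k_i)X].
\]
The left side does not depend on $i$. Subtracting the two cases gives $(k_1-k_0)E_P[hX]\sim0$.

So $E_P[hX]$ is continuous for all $h$ in $\mathcal H=\bigcup_{t<T}C_b(\Omega_t)$. This space is dense in $L^p(\F_T,P)$ for each $P$, and Proposition \ref{RR} concludes the proof.
\end{proof}

For an event $A\in\F_T$ the third condition follows from the first. Thus $\one_A\in L^1_G(\Omega_T)$ if and only if $P(A)$ and $E_P[\one_AV]$ are continuous. In general, no condition can be omitted.

\begin{example}\label{ex}
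Fix $0<s<t<T$. Let $U=\langle b\rangle_s/s$, so that $U=v$ $Q_v$-a.s. Let $\chi=1$ if $U=\bar v$, and $\chi=-1$ otherwise.

Suppose that $\xi\in\bigcap_qL^q_G(\Omega_T)$ and $E_{Q_{\bar v}}[\xi^2]>0$. Then $\chi\xi$ \emph{has no q.c.\ version}. Indeed, otherwise $\chi\xi^2\in L^1_G(\Omega)$. But as $v\uparrow\bar v$,
\[
E_{Q_v}[\chi\xi^2]=-E_{Q_v}[\xi^2]\to-E_{Q_{\bar v}}[\xi^2]\ne E_{Q_{\bar v}}[\chi\xi^2].
\]
On the other hand, $E_P[f_p(\chi\xi)]=E_P[f_p(\xi)]$ is continuous for every $p$.

(a) For $X=\chi\,(b_t-b_s)$ we have $E_P[X]=0$. So the second condition cannot be omitted.

(b) Let $\xi=(b_t-b_s)V_s^2/V$, with $0/0=0$. It belongs to every $L^q_G(\Omega_T)$, since $0\le V_s\le V$ and $x^2/y$ is continuous on $\{0\le x\le y\}$. For $X=\chi\xi$ we have $E_P[XV]=0$. So the first condition cannot be omitted.

(c) Take $s=t_1<t_2<\dots\uparrow T$, and $v_n\uparrow\bar v$ strictly increasing in $(\underline v,\bar v)$. Take continuous functions $0\le g_n\le1$ with disjoint supports, $g_n(v_n)=1$ and $g_n(\bar v)=0$. (This way of selecting an index also appears in \cite[Theorem 7.1]{Song26}.) Put
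\[
X=\sum_ng_n(U)\,\xi_n,\qquad \xi_n=\frac{b_{t_{n+1}}-b_{t_n}}{\sqrt{t_{n+1}-t_n}} .
\]
All moments of $X$ are bounded on $\PP$, and $E_P[X]=0$. Further,
\[
E_P[XV]=\sum_nE_P[g_n(U)\,\xi_n\,(V-V_{t_n})].
\]
The terms are continuous, and the tail from $n=m$ on is at most $\hE[|X|]\,\bar v\int_{t_m}^Tw(r)\,dr$ in absolute value. So $E_P[XV]$ is continuous. However, $X$ has law $N(0,v_n)$ under $Q_{v_n}$ and vanishes under $Q_{\bar v}$. So $X$ has no q.c.\ version, and the third condition cannot be omitted.
\end{example}

If we may use the path after time $T$, one function suffices, and the result becomes quantitative. For $T<\infty$ put
\[
\zeta=\frac{2(b_{T+1}-b_T)^2-\bar v-\underline v}{\bar v-\underline v}.
\]

\begin{theorem}\label{dist}
Let $T<\infty$, and let $X$ be an $\F_T$-measurable coherent family that is integrable under every $P\in\PP$. Then
\[
\inf_{Y\in L^1_G(\Omega_T)}\hE[|X-Y|]=\tfrac12\osc\big(P\mapsto E_P[X\zeta]\big).
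\]
In particular, $X\in L^1_G(\Omega_T)$ if and only if $E_P[X\zeta]$ is continuous.
\end{theorem}

\begin{proof}
The conditional expectation of $\zeta$ given $\F_T$ lies in $[-1,1]$ under every $P$. It equals $1$ under $P^{T,1}$ and $-1$ under $P^{T,0}$. The conditional expectation of $|\zeta|$ is bounded. So $\Phi(P)=E_P[X\zeta]$ is well defined, bounded and affine.

For $Y\in L^1_G(\Omega_T)$ the function $E_P[Y\zeta]$ is continuous, and it is within $\hE[|X-Y|]$ of $\Phi$. Hence $\osc\Phi\le2\hE[|X-Y|]$.

Conversely, let $\delta>\frac12\osc\Phi$. Lemma \ref{affine} gives $\psi\in C_b(\Omega)$ with $|E_R[X\zeta-\psi]|<\delta$ for all $R\in\PP$. Put $Y=\frac12(\psi^{T,1}-\psi^{T,0})\in C_b(\Omega_T)$. Given $P$, let $A=\{X^P>Y\}$. By \eqref{paste}, the measures
\[
R=\one_AP^{T,1}+\one_{A^c}P^{T,0},\qquad R'=\one_AP^{T,0}+\one_{A^c}P^{T,1}
\]
lie in $\PP$. Conditioning on $\F_T$, we find
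\[
2\delta>E_R[X\zeta-\psi]-E_{R'}[X\zeta-\psi]=E_P[(\one_A-\one_{A^c})(2X-2Y)]=2E_P|X-Y|.\qedhere
\]
\end{proof}

\subsection{Criteria involving only the law}

Theorems \ref{main} and \ref{dist} correlate $X$ with the path. We now determine when this can be avoided.

\begin{theorem}\label{law}
Let $T\in(0,\infty]$, and let $X$ range over the $\F_T$-measurable coherent families. The following are equivalent.
\begin{enumerate}
\item[(i)] $0\in\Theta$.
\item[(ii)] Every $X$ whose first three moments are continuous has a q.c.\ version.
\item[(iii)] Every $X$ whose law is weakly continuous in $P$ has a q.c.\ version.
\end{enumerate}
If they hold, then for every $p\ge1$,
\[
L^p_G(\Omega_T)=\{X:\ P\mapsto P\circ X^{-1}\text{ is continuous for the $p$-Wasserstein distance}\},
\]
and for every $p\ge3$,
\[
L^p_G(\Omega_T)=\{X:\ E_P[X],\ E_P[X^2],\ E_P[X^3],\ E_P[|X|^p]\text{ are continuous}\}.
\]
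Statement (ii) is false for every nonlinear $G$ if only the first two moments are used.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma \ref{mart} and Theorem \ref{three}. For (ii)$\Rightarrow$(iii), apply (ii) to $\arctan X$ and use Proposition \ref{joint}.

Convergence in the $p$-Wasserstein distance is weak convergence together with convergence of the $p$-th absolute moments. So both descriptions of $L^p_G(\Omega_T)$ follow from (ii), (iii), Proposition \ref{joint} and Theorem \ref{known}. Example \ref{ex}(a) proves the last assertion.

It remains to prove (iii)$\Rightarrow$(i). Suppose that $0\notin\Theta$, so that $\operatorname{tr}a\ge\kappa>0$ on $\Sigma$. Under $P$, let $a_r$ be a predictable density of $\langle B\rangle$, and let $j(r)$ be the smallest index maximizing $a_r^{jj}$. This maximum is at least $\kappa/d$. With $s,t,\chi$ as in Example \ref{ex}, put
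\[
\xi^P=\sum_{j=1}^d\int_s^t\one_{\{j(r)=j\}}\,(a_r^{jj})^{-1/2}\,dB^j_r .
\]
Brackets and stochastic integrals are preserved by an absolutely continuous change of measure, so $\xi$ is a coherent family. By L\'evy's theorem, under every $P$ it has law $N(0,t-s)$ and is independent of $\F_s$. Hence $\chi\xi$ also has law $N(0,t-s)$ under every $P$.

If $\xi$ has a q.c.\ version, then $\xi\in\bigcap_qL^q_G(\Omega_T)$, and $\chi\xi$ has none by Example \ref{ex}. So one of $\xi$ and $\chi\xi$ contradicts (iii).
\end{proof}

\begin{remark}\label{gap}
The positive statements apply in particular to Borel functions. The counterexample for $0\notin\Theta$ can be chosen Borel whenever some $q\in\R^d$ satisfies $q^{\top}aq\ge\kappa>0$ for all $a\in\Sigma$. Take for $\xi$ the increment of $q\cdot B$ from time $s$ until its quadratic variation has grown by $\kappa(t-s)$. This is a Borel function, since dyadic sums of squares converge to the quadratic variation outside a polar set. It is Gaussian and independent of $\F_s$ by the Dambis--Dubins--Schwarz theorem.

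This covers $d=1$ and every nondegenerate $G$. When $d\ge2$, $0\notin\Theta$ and no such $q$ exists, we have not decided whether (iii) holds for Borel functions only. The pathwise integral of \cite{Nutz}, built under the continuum hypothesis, provides only a universally measurable version.
\end{remark}

\subsection{Capacity and quasi-continuous versions}

We finally show that \eqref{dhp} is false if $X$ itself is required to be q.c. Failures of outer regularity for other compact families of measures are classical; see Davies \cite{Dav}. The proof is a diagonal argument in which the volatility serves as a code for closed sets.

\begin{theorem}\label{version}
For every $T>0$ there is a polar set $A\in\F_T$ such that $c(O)=1$ for every open set $O\supset A$. The function $\one_A$ is a version of $0\in L^1_G(\Omega_T)$, and it is not quasi-continuous.
\end{theorem}

\begin{proof}
Fix $s>0$ with $2s<T$. Let $U(\omega)$ be the upper limit, as $n\to\infty$, of $s^{-1}\sum(\Delta b)^2$ over the partition of $[0,s]$ into $2^n$ equal parts. Define $U'$ in the same way on $[s,2s]$. Then $Q_v(U=U'=v)=1$.

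Let $(O_k)$ be a countable base of $\Omega$, and let $v\mapsto N(v)$ be a Borel surjection from $(\underline v,\bar v]$ onto the subsets of $\mathbb N$. Every closed subset of $\Omega$ has the form
\[
F_v=\Omega\setminus\bigcup_{k\in N(v)}O_k
\]
for some $v$. The set
\[
\Gamma=\{(v,\omega):\ \omega\in F_v,\ U(\omega)=U'(\omega)=v\}
\]
is Borel, and so is $J=\{v:Q_v(F_v)>0\}$. For $v\in J$, the section $\Gamma_v$ has positive $Q_v$-measure. A Borel set whose sections have positive measure for a Borel kernel admits a Borel selection \cite[Corollary 18.7]{Kec}. So there is a Borel map $J\ni v\mapsto\omega^v\in\Gamma_v$. Define
\[
A=\{\omega:\ U(\omega)\in J\text{ and }\omega=\omega^{U(\omega)}\text{ on }[0,2s]\}\in\F_{2s}.
\]
This set contains every $\omega^v$.

\emph{The set $A$ is polar.} Fix $P\in\PP$ and work on $\{U\in J\}\in\F_s$. The path $g=\ell\cdot\omega^U$ is $\F_s$-measurable. Let $I_n=\sum\Delta g\,\Delta b$, the sum being over the partition of $[s,2s]$ into $2^n$ equal parts. Then
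\[
E_P[I_n^2\mid\F_s]\le\bar v\,s\,2^{-n}\sum(\Delta g)^2,\qquad \limsup_n\sum(\Delta g)^2=sU\in(0,\infty).
\]
Hence $\sum_nI_n^2<\infty$ a.s., and so $I_n\to0$ a.s. On $A$, however, $I_n=\sum(\Delta g)^2$ does not tend to zero. Thus $P(A)=0$.

\emph{The set $A$ meets every closed set $F$ with $c(F^c)<1$.} Choose $v$ with $F_v=F$. Then $Q_v(F)>0$, so $v\in J$ and $\omega^v\in A\cap F$. This proves the assertion about open sets.

Finally, suppose that $\one_A$ is continuous on a closed set $F$ with $c(F^c)<1$. Then $F\setminus A$ is closed, and its complement has capacity less than $1$ because $A$ is polar. So it meets $A$, which is absurd.
\end{proof}

\end{document}
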